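\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage[centering, hmargin=1.1in, vmargin=1.5in]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\kum}{Kum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title[Kummer surfaces and weak del Pezzo surfaces]{Kummer surfaces of arbitrary polarization and weak del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the map of Kummer surfaces induced by any isogeny of degree two between complex abelian surfaces decomposes through a weak del Pezzo surface of degree two. Mehran proved this when the target is a generic jacobian. We find exactly when the branch curves can be taken to be unions of lines. We also determine which of the K3 double covers of a Kummer surface, induced by an isogeny or not, admit such a decomposition.
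\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a jacobian Kummer surface can be read from its model as a double plane. For other polarizations the classical construction of this model is not available.

All our surfaces are complex and projective. The Kummer surface $\kum(A)$ of an abelian surface $A$ is the minimal resolution of $A/\pm1$. An isogeny $B\to A$ of degree two induces a rational double cover $\kum(B)\dashrightarrow\kum(A)$. We say that a rational double cover $\tau:X\dashrightarrow Y$ of K3 surfaces \emph{decomposes} if there are a plane quartic $Q$ and a conic $C$, whose sum $\cS=Q+C$ is reduced with simple singularities, and a commutative diagram
$$\xymatrix{X \ar@{-->}[d]_{\tau}\ar[r]^{\varphi}& T \ar[d]^{\zeta}\\ Y \ar[r]^{\phi}& \PP^2}$$
in which $\phi$, $\zeta$ and $\varphi$ are the canonical resolutions of the double covers branched along $\cS$, $Q$ and $\zeta^*C$. The surface $T$ is then a weak del Pezzo surface of degree two. Mehran \cite{M2} proved that $\kum(B)\dashrightarrow\kum(A)$ decomposes when $A$ is a jacobian of Picard number one. Her sextic consists of six lines, and $\kum(B)$ inherits from $T$ an elliptic fibration with twelve fibers of type $I_2$.

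Clingher, Malmendier and Shaska \cite{CM,CMS} have since given equations in this $(1,2)$-polarized setting. Garbagnati and Sarti \cite{GS2} described projective models of Kummer surfaces of type $(1,d)$ for $d\le3$. In \cite{M1}, Mehran classified the K3 double covers of a Kummer surface and found similar diagrams for some other covers of the generic jacobian one. The double plane branched along a conic and a quartic is a known model for one family of K3 surfaces of Picard number nine with an even eight \cite{Ba,vGS,GS1}. Its degeneration to a pair of lines corresponds to the base change construction studied in \cite{HS,CG}. Our question is whether a \emph{given} cover has such a model.

In section 2, we translate this question into one about the classes orthogonal to the even eight. In sections 3 and 4, we answer it for isogenies, with no hypothesis on the polarization or on the Picard number.

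\begin{theorem}\label{main}
Let $B\to A$ be any isogeny of degree two of abelian surfaces, and let $\tau:\kum(B)\dashrightarrow\kum(A)$ be the induced map.
\begin{enumerate}
\item The map $\tau$ decomposes, with $C$ a pair of lines.
\item It decomposes with $Q$ a union of four lines if and only if $A$ has a polarization of type $(1,d)$ with $d$ odd.
\item It decomposes with $\cS$ a union of six lines if and only if $A$ has a polarization of type $(1,d)$ such that every prime factor of $d$ is congruent to $1$ modulo $4$.
\end{enumerate}
\end{theorem}

One may hope that every K3 double cover $\tau:X\dashrightarrow\kum(A)$ decomposes. In section 5, we show that this is false and we find all the exceptions. The map $\tau_*$ embeds the transcendental lattice $T_X$ isometrically in $T_A$, and $T_A/T_X\simeq(\Z/2)^\alpha$ with $0\le\alpha\le4$ \cite{M1}. We give $T_X/2T_A$ the quadratic form $x^2/2 \bmod 2$.

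\begin{theorem}\label{all}
Let $\tau:X\dashrightarrow\kum(A)$ be any rational double cover of a Kummer surface by a K3 surface.
\begin{enumerate}
\item The map $\tau$ decomposes if and only if $\alpha\le3$.
\item It decomposes with $C$ a pair of lines if and only if $\alpha\le3$ and $T_X/2T_A$ has no nondegenerate subspace of dimension four and Witt index one.
\end{enumerate}
\end{theorem}

For instance, exactly $342$ of the $373$ K3 surfaces which doubly cover a generic jacobian Kummer surface do so by a map that decomposes.

These two theorems allow $\cS$ to have arbitrary simple singularities. In section 6, we control the position of the curves when $A$ is generic.

\begin{theorem}\label{generic}
Suppose that $A$ has Picard number one. The decompositions in the three parts of Theorem \ref{main}, when they exist, can be chosen so that, respectively:
\begin{enumerate}
\item the pair of lines $C$ meets $Q$ transversally in eight points;
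\item no three of the four lines are concurrent, so that $T$ is the surface of \cite{M2};
\item no three of the six lines are concurrent, and the elliptic fibration which $\kum(B)$ inherits from $T$ has exactly twelve singular fibers, all of type $I_2$.
\end{enumerate}
\end{theorem}

\section{Even eight and double plane}

Let $\tau:X\dashrightarrow Y$ be a rational double cover of K3 surfaces. Its covering involution $\iota$ is symplectic and $Y$ is the minimal resolution of $X/\iota$. The exceptional curves $\Delta_1,\dots,\Delta_8$ form an \emph{even eight}: their sum $\Delta$ is divisible by two in the N\'eron--Severi lattice $S_Y$. Together with $\Delta/2$ they generate a primitive sublattice $N$ of $\Lambda=H^2(Y,\Z)$, with $N^*/N\simeq(\Z/2)^6$ (see \cite[\S1]{vGS}). We put
$$M=N^\perp\subset\Lambda,\qquad P=M\cap S_Y,\qquad q(x)=x^2/2.$$
A \emph{root} is a class of square $-2$.

The \emph{odd part} of a divisor is the sum of its components of odd multiplicity. As $\mathrm{Pic}(Y)$ has no torsion, an extension $\C(Y)(\sqrt g)$ is determined by the odd part of the divisor of $g$. For $\C(X)$ this odd part is $\Delta$. If $D$ is a plane curve of even degree, $\sqrt D$ stands for a square root of its affine equation.

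\begin{definition}
A class $h\in S_Y$ with $h^2=2$ is \emph{unigonal} if there is a class $f\in S_Y$ with $f^2=0$ and $f\cdot h=1$.
\end{definition}

We use the following standard facts (\cite{SD}, \cite[III.7]{BHPV}). The nef classes $h$ of square $2$ which are not unigonal are exactly the classes $\phi^*\mathcal O(1)$, where $\phi:Y\to\PP^2$ is the canonical resolution of a double cover branched along a reduced sextic $\cS$ with simple singularities. For such singularities the canonical resolution is the minimal one. The curves contracted by $\phi$ form a basis of the lattice $\Sigma$ generated by the roots of $S_Y$ orthogonal to $h$.

\begin{lemma}\label{uni}
Let $h,f\in S_Y$ satisfy $h^2=2$, $f^2=0$ and $f\cdot h=1$.
\begin{enumerate}
\item A root of $S_Y$ orthogonal to $h$ is either $\pm(h-2f)$ or orthogonal to $f$.
\item If $h\in P$, then $f\in P$.
\item If $e\in S_Y\setminus2S_Y$ satisfies $e^2=0$ and $e\cdot h=2$, then $e\cdot f=1$.
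\end{enumerate}
\end{lemma}

\begin{proof}
The class $h-2f$ is a root of the negative definite lattice $h^\perp\subset S_Y$. Its product with a root $r\in h^\perp$ is the even number $-2r\cdot f$, so (1) follows from the Cauchy--Schwarz inequality. If $h\in P$, at most one of the numbers $\Delta_i\cdot f$ is therefore nonzero, and it is then $\pm1$. Since $\Delta\cdot f$ is even, we get (2). In (3), the root $h-e$ is orthogonal to $h$. It is not $\pm(h-2f)$ because $e\notin2S_Y$, so it is orthogonal to $f$.
\end{proof}

The next lemma makes a class nef without changing the even eight.

\begin{lemma}\label{weyl}
Let $h\in P$ with $h^2>0$. There is an isometry of $\Lambda$ which preserves $S_Y$, permutes the $\Delta_i$ and maps $h$ to a nef class.
\end{lemma}

\begin{proof}
Write $s_r$ for the reflection in a root $r$. Applying $-s_{\Delta_1}\cdots s_{\Delta_8}$ if necessary, we may assume that $h$ lies in the positive cone. If $h$ is not nef, there is a smooth rational curve $\Gamma$ with $h\cdot\Gamma<0$, and $\Gamma$ is not one of the $\Delta_i$. Consider the effective class
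\begin{equation}\label{proj}
y=2\Gamma+\sum(\Gamma\cdot\Delta_i)\Delta_i\in P\cap2M^*,\qquad y^2=-8+2\sum(\Gamma\cdot\Delta_i)^2.
\end{equation}
Since $h\cdot y<0$, we have $y^2<0$. As $\Gamma\cdot\Delta$ is even, either $\Gamma$ is disjoint from $\Delta$, or it meets exactly two components, say $\Delta_1$ and $\Delta_2$, once each.

In the first case we apply $s_\Gamma$. In the second case $\Gamma+\Delta_1$ and $\Gamma+\Delta_2$ are orthogonal roots, and we apply the product of their reflections, which exchanges $\Delta_1$ and $\Delta_2$ and fixes the other $\Delta_i$. The class $h$ becomes $h+(h\cdot\Gamma)\Gamma$ or $h+(h\cdot\Gamma)y$. It stays in the positive cone and its degree on a fixed ample class drops, so the process ends.
\end{proof}

\begin{lemma}\label{conic}
Let $h\in P$ be a nef class of square $2$ which is not unigonal, with double plane $\phi$ and sextic $\cS$. Let $C$ be a conic such that the odd part of $\phi^*C$ is $\Delta$. Then $\cS=Q+C$ for a quartic $Q$, and $Q$ and $C$ give a decomposition of $\tau$.
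\end{lemma}

\begin{proof}
The conic is reduced because $\Delta\ne0$. Its components lie in $\cS$ because $\phi$ contracts $\Delta$. The residual quartic $Q$ has simple singularities, so the double plane $T_0$ branched along $Q$ has rational double points. Its minimal resolution $\zeta:T\to\PP^2$ satisfies $-K_T=\zeta^*\mathcal O(1)$. Hence $T$ is a weak del Pezzo surface of degree two. Moreover
$$\C(X)=\C(Y)(\sqrt C)=\C(\PP^2)(\sqrt Q,\sqrt C)=\C(T)(\sqrt C).$$

Let $\theta$ be the involution of $X$ with fixed field $\C(T)$. It is not symplectic, since $T$ is rational. Thus $X/\theta$ is smooth and the branch curve of $X\to X/\theta$ lies in $|-2K_{X/\theta}|$. The map $\phi\circ\tau$ is a morphism, because $\phi$ factors through $X/\iota$. It induces a birational morphism $X/\theta\to T_0$, which lifts to the minimal resolution $T$. We obtain a morphism $\varphi:X\to T$ making the diagram commute.

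The branch divisor of $\C(X)/\C(T)$ on $T$ is the odd part of $\zeta^*C$. It is also the pushforward of the branch curve on $X/\theta$, so it lies in $|-2K_T|=|\zeta^*C|$. It is therefore all of $\zeta^*C$. The double cover of $T$ branched along this curve is normal with trivial canonical sheaf, and $X$ is a crepant resolution of it. Hence its singularities are rational double points and $X$ is its canonical resolution.
\end{proof}

\begin{prop}\label{criterion}
The map $\tau$ decomposes if and only if $P$ contains a class of square $2$ which is not unigonal.
\end{prop}

\begin{proof}
In a decomposition, $\Delta$ is the odd part of $\phi^*C$. It is contracted by $\phi$ because $C\subset\cS$. So $\phi^*\mathcal O(1)$ lies in $P$.

Conversely, let $h$ be such a class. By Lemma \ref{weyl} we may take it nef. The root $h-\Delta/2$ has positive degree on $h$, so it is the class of an effective divisor $D$. Since $h^0(2h)=6$, the divisor $2D+\Delta\in|2h|$ is the pullback of a conic. Now apply Lemma \ref{conic}.
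\end{proof}

We also need to recognize the lines in the sextic.

\begin{lemma}\label{line}
Let $h$ be a nef class of square $2$ which is not unigonal. Let $\gamma\in S_Y$ be a root such that $h-2\gamma\in\Sigma$. Then there is a line $l\subset\cS$ with $\phi^*l=2\Gamma+Z$, where $\Gamma$ is irreducible, $\gamma-\Gamma\in\Sigma$, and $Z$ is a contracted divisor congruent to $h-2\gamma$ modulo $2\Sigma$.
\end{lemma}

\begin{proof}
As $\gamma\cdot h=1$, the root $\gamma$ is the sum of an irreducible curve $\Gamma$ and of contracted curves, and $\Gamma$ maps birationally to a line $l$. Suppose that $l\not\subset\cS$. Then $\phi^*l$ is the sum of $\Gamma$, a curve $\Gamma'\neq\Gamma$ and contracted curves. Since $h\equiv2\Gamma$ modulo $\Sigma$, the class $\Gamma-\Gamma'$ lies in $\Sigma$. So $\Gamma+Z_1\sim\Gamma'+Z_2$ for some effective contracted divisors $Z_1,Z_2$. The moving part $f$ of the pencil they span is nef and satisfies $f\cdot h=1$. The Hodge index theorem gives $f^2=0$, a contradiction. Hence $l\subset\cS$, and $Z=(h-2\gamma)+2(\gamma-\Gamma)$.
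\end{proof}

\begin{definition}
A pair of classes $h,e\in P$ is \emph{admissible} if
$$h^2=2,\qquad e^2=0,\qquad h\cdot e=2,\qquad e\in2M^*\setminus2M.$$
\end{definition}

\begin{prop}\label{pair}
If $(h,e)$ is admissible, then $\tau$ decomposes with $C$ a pair of lines, and $\phi$ is defined by the nef image of $h$ given by Lemma \ref{weyl}. Conversely, if $\tau$ decomposes with $C$ a pair of lines, then $P$ contains an isotropic class in $2M^*\setminus2M$.
\end{prop}

\begin{proof}
Since $e\cdot P\subset2\Z$, Lemma \ref{uni} shows that $h$ is not unigonal. The isometry of Lemma \ref{weyl} preserves admissibility, so we may take $h$ nef. As $\Lambda$ is unimodular, $e/2\in M^*$ is the projection of a class of $\Lambda$. Hence there is a sum $\Delta'$ of $k$ distinct components of $\Delta$ such that $\gamma_1=(e-\Delta')/2$ lies in $S_Y$. The square $\gamma_1^2=-k/2$ is even, and $k\neq0,8$ because $e\notin2M$. Thus $k=4$.

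Put $\Delta''=\Delta-\Delta'$, $\gamma_2=(e-\Delta'')/2$ and $r=h-e$. Then $\gamma_1,\gamma_2$ and $r$ are roots of $S_Y$, and
$$h-2\gamma_1=r+\Delta'\in\Sigma,\qquad h-2\gamma_2=r+\Delta''\in\Sigma.$$
Lemma \ref{line} gives lines $l_1,l_2$ such that the odd part of $\phi^*(l_1+l_2)$ is $\Delta$. We conclude by Lemma \ref{conic}.

Conversely, let $C=l_1+l_2$ and $h=\phi^*\mathcal O(1)$. The point $l_1\cap l_2$ is singular on $\cS$, so the pullback of the pencil spanned by $l_1$ and $l_2$ has a nonzero fixed part $Z\in\Sigma$. Its moving part $e=h-Z$ is nef and $e^2=2+Z^2\le0$. So $e^2=0$, and the moving pencil has no base point. The class $e$ is primitive, because $e\cdot h=2$ and $h$ is not unigonal. It therefore defines an elliptic fibration, and $\Delta$ is the odd part of the sum of the two fibers $\phi^*l_i-Z$. It follows that $e\in P$ and that $e$ is congruent modulo $2\Lambda$ to a sum of components of $\Delta$. Hence $e\in2M^*$.
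\end{proof}

When $C=l_1+l_2$, the surface $X$ is obtained from this elliptic fibration by the base change $\sqrt{l_1/l_2}$. We say that the resulting elliptic fibration on $X$ is \emph{inherited from $T$}. Its fibers lie over the members of the anticanonical pencil spanned by $\zeta^*l_1$ and $\zeta^*l_2$.

\section{Isogeny and weak del Pezzo surface}

From now on $Y=\kum(A)$. We recall some facts from \cite{N1} and \cite[Chapter VIII]{BHPV}. The sixteen exceptional curves, called \emph{nodes}, are indexed by the group $A[2]$ of two-torsion points. Their orthogonal complement in $\Lambda$ is $H^2(A,\Z)(2)\simeq U(2)^3$, and $T_Y=T_A(2)$. A sum of distinct nodes is divisible by two exactly when its index set is empty, an affine hyperplane, or all of $A[2]$. In particular a sum of four distinct nodes is never divisible by two. It follows that the only roots in the rational span of the nodes are the nodes and their opposites.

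Let $p:B\to A$ be an isogeny with kernel $\{0,t\}$. The covering involution of $\tau$ is induced by the translation by $t$, and its fixed points come from the solutions of $2z=t$. So $\Delta$ consists of the nodes indexed by the complement of the hyperplane $H=p(B[2])$ (see \cite[Proposition 2.3]{M2}).

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Choose an ample class on $A$, of square $2d$ say. It gives a class $L\in P$ orthogonal to all the nodes, with $L^2=4d$. Let $H'$ be a hyperplane of $A[2]$ not parallel to $H$. Call $E_1,\dots,E_4$ the nodes indexed by $H\cap H'$, and $E_5,\dots,E_8$ those indexed by $H\setminus H'$. By Lagrange's theorem we can write $2d-1=x_1^2+\dots+x_4^2$. Put
$$e=2L-\sum_{i=1}^4E_i-2\sum_{i=1}^4x_iE_{4+i},\qquad h=e+E_1.$$
These classes lie in $P$. We have $e^2=16d-8-8(2d-1)=0$ and $e\cdot E_1=2$, so $h^2=h\cdot e=2$. Modulo $2\Lambda$, the class $e$ is congruent to $E_1+\dots+E_4$, hence to the sum of the four components of $\Delta$ indexed by $H'\setminus H$. Thus $e\in2M^*\setminus2M$. The pair $(h,e)$ is admissible and Proposition \ref{pair} applies.
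\end{proof}

Any abelian surface can be divided by a point of order two, so we obtain the following.

\begin{corollary}
Every Kummer surface is the canonical resolution of a double cover of a weak del Pezzo surface of degree two, branched along two anticanonical curves.
\end{corollary}

\section{$(1,d)$-polarized Kummer surfaces and lines}\label{lines}

In this section we prove parts (2) and (3) of Theorem \ref{main}. We move the classes of the classical six-line model into $S_Y$ by an isometry which fixes the even eight.

Let $J$ be a generic jacobian. We recall its double plane model from \cite[\S3 and Proposition 4.2]{M2}. The nodes of $\kum(J)$ are $E_0$ and $E_{ij}=E_{ji}$, $1\le i<j\le6$. Write $U(2)^3=U(2)^2\oplus\langle u,v\rangle$, where $u^2=v^2=0$, $u\cdot v=2$, and $u+v$ is the principal polarization. The class $h_0=u+v-E_0$ defines a double plane branched along six lines. The $E_{ij}$ lie over their intersection points, and the ramification curves are the roots
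$$\gamma_j=\frac12\Big(h_0-\sum_{k\ne j}E_{jk}\Big),\qquad1\le j\le6.$$
After renumbering the lines, any even eight of nodes which does not contain $E_0$ is $\sum_{k=3}^6(E_{1k}+E_{2k})$.

Let $\Pi_6$ be the primitive closure of the lattice spanned by $h_0$ and the fifteen $E_{ij}$. Define $\Pi_4$ in the same way, leaving out $E_{12}$. Then $\Pi_6$ contains all the $\gamma_j$, and $\Pi_4$ contains $\gamma_3,\dots,\gamma_6$. The classes
$$\delta_1=u-E_0,\qquad\delta_2=v-E_0,\qquad\delta_3=E_{12}$$
are orthogonal roots, and
\begin{equation}\label{perp}
\Pi_4^\perp=U(2)^2\oplus\langle\delta_1,\delta_2,\delta_3\rangle,\qquad\Pi_6^\perp=U(2)^2\oplus\langle\delta_1,\delta_2\rangle.
\end{equation}
Indeed, each of $E_0$ and $E_{12}$ belongs to an even eight of nodes which omits the other. So a class orthogonal to the remaining fourteen nodes has even product with both, and it lies in $U(2)^3\oplus\langle E_0,E_{12}\rangle$. Orthogonality to $h_0$ then gives \eqref{perp}. The second lattice is the well-known period lattice of six lines \cite{MSY}; see \cite{LPS} for special subfamilies.

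\begin{prop}\label{suff}
Suppose that $A$ has a polarization of type $(1,d)$ with $d$ odd, and that $\tau$ is induced by an isogeny. Then $\tau$ decomposes with $Q$ a union of four lines. If every prime factor of $d$ is $1$ modulo $4$, it decomposes with $\cS$ a union of six lines.
\end{prop}

\begin{proof}
Symplectic bases identify $H_1(A,\Z)$ with $H_1(J,\Z)$. This identifies $\Lambda$ with $H^2(\kum(J),\Z)$ in such a way that nodes correspond to nodes and the polarization of $A$ is $u+dv$. We may assume that $\Delta=\sum_{k\ge3}(E_{1k}+E_{2k})$. The lattice $T_Y$ is contained in the primitive lattice $\Theta=U(2)^2\oplus\Z(u-dv)$.

By the three squares theorem, $2d=a^2+b^2+c^2$ with $\gcd(a,b,c)=1$. We order the terms so that $a,b$ are odd and $c$ is even. If every prime factor of $d$ is $1$ modulo $4$, we can and do take $c=0$. Put $\Pi=\Pi_6$ if $c=0$, and $\Pi=\Pi_4$ otherwise. Let
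$$\xi=a\delta_1+b\delta_2+c\delta_3,\qquad\Theta'=U(2)^2\oplus\Z\xi.$$
The lattice $\Theta'$ is primitive and orthogonal to $\Pi\supset N$.

\smallskip
\noindent\textit{Claim:} There is an isometry $g$ of $\Lambda$ which fixes $N$ pointwise and maps $\Theta'$ onto $\Theta$.

\noindent\textit{Proof of the claim:} We have $\xi^2=-4d=(u-dv)^2$ and $\xi\equiv u-dv$ modulo $2\Lambda$. Let $\psi:\Theta'\oplus N\to\Theta\oplus N$ be the isometry which is the identity on $U(2)^2\oplus N$ and sends $\xi$ to $u-dv$. Then $\psi(x)\equiv x$ modulo $2\Lambda$ for every $x$. Let $G'$ and $G$ be the primitive closures of the two lattices. Since $2N^*\subset N$, we have $2G'\subset\Theta'\oplus N$ and $2G\subset\Theta\oplus N$. So $\psi$ extends to an isometry of $G'$ onto $G$.

By \cite[Theorem 1.14.4]{N2}, a primitive embedding in an even unimodular lattice is unique up to isometries of the latter, provided that the orthogonal complement is indefinite and that its rank exceeds by at least two the number of generators of its discriminant group. Here $G^\perp$ has signature $(1,8)$. It contains the eight nodes outside $\Delta$ and half of their sum. Its bilinear form thus has rank at least two modulo every prime, and its discriminant group has at most seven generators. Hence $\psi$ extends to $\Lambda$, which proves the claim.

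\smallskip
The lattice $g(\Pi)$ is orthogonal to $T_Y$, so it lies in $S_Y$. Put $h=g(h_0)\in P$, and write $\varepsilon_{ij}$ and $\gamma_j'$ for the images of those $E_{ij}$ and $\gamma_j$ which lie in $\Pi$. Suppose that $h$ is unigonal, with $f$ as in the definition. By Lemma \ref{uni}, at most one $\varepsilon_{ij}$ has odd product with $f$. But $2\gamma_j'\cdot f=1-\sum_k\varepsilon_{jk}\cdot f$, so each of the four indices $j=3,\dots,6$ occurs in such an $\varepsilon_{ij}$. This is impossible, so $h$ is not unigonal.

We compose $g$ with the isometry of Lemma \ref{weyl}, so that $h$ is nef. We still have $\Delta=\sum_{k\ge3}(\varepsilon_{1k}+\varepsilon_{2k})$. Lemma \ref{line} attaches a line $l_j\subset\cS$ to each $\gamma_j'$.

These lines are distinct. Indeed, the intersection of a root lattice with a subspace spanned by roots is generated by the roots it contains \cite[VI, \S1, Proposition 24]{Bo}. The only roots in the rational span of the $\varepsilon_{ij}$ are the $\pm\varepsilon_{ij}$, so $\Sigma$ meets this span in $\bigoplus\Z\varepsilon_{ij}$. For $i\ne j$ the class $\gamma_i'-\gamma_j'$ lies in the span and has coefficients $\pm\frac12$. Hence it is not in $\Sigma$, and $l_i\ne l_j$.

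Put $Q=l_3+\dots+l_6$ and $C=\cS-Q$. If $c=0$, then $C=l_1+l_2$. Since
$$\sum_{j=3}^6\sum_{k\ne j}\varepsilon_{jk}=\Delta+2\sum_{3\le j<k}\varepsilon_{jk},$$
the odd part of $\phi^*Q$ is $\Delta$. The divisor $\phi^*\cS$ has no odd part, so the odd part of $\phi^*C$ is also $\Delta$. We conclude by Lemma \ref{conic}.
\end{proof}

The converse holds for every double plane model of $\kum(A)$, whether or not it is related to $\tau$. It completes the proof of Theorem \ref{main}.

\begin{prop}
Suppose that $\kum(A)$ is the canonical resolution of a double plane branched along a reduced sextic $\cS$ with simple singularities. If $\cS$ contains four lines, then $A$ has a polarization of type $(1,d)$ with $d$ odd. If $\cS$ consists of six lines, then $A$ has one for which every prime factor of $d$ is $1$ modulo $4$.
\end{prop}

\begin{proof}
The sextics made of four lines and a conic form an irreducible family. On the dense open set where they have exactly fourteen ordinary double points, the orthogonal complement of the pullback of a line and the fourteen exceptional curves has a constant isometry class. Smoothing the conic $l_1+l_2$ in the jacobian sextic shows that it is $\Pi_4^\perp$. We join $\cS$ to this open set by a disc. After a base change, the rational double points can be resolved simultaneously, and the fifteen classes specialize to algebraic classes on $\kum(A)$. Thus $T_A(2)$ embeds primitively in $\Pi_4^\perp$. For six lines the same argument applies with $\Pi_6^\perp$. By \eqref{perp}, $T_A$ embeds primitively in
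$$I_4=U^2\oplus\langle-1\rangle^3,\qquad\text{respectively}\qquad I_6=U^2\oplus\langle-1\rangle^2.$$

Let $S_A$ be the N\'eron--Severi lattice of $A$, and let $m$ be the greatest common divisor of the values of $q$ on $S_A$. If a prime $\ell$ divides $m$, then $S_A/\ell S_A$ is totally singular in $U^3/\ell U^3$. Its orthogonal complement $T_A/\ell T_A$ then contains a totally singular subspace of dimension three.

Let $I_4^{\mathrm{ev}}$ be the even sublattice of $I_4$. The form $q\bmod2$ descends to $I_4^{\mathrm{ev}}/2I_4$, which is the sum of two hyperbolic planes and an anisotropic plane. This space has Witt index two and contains $T_A/2T_A$. So $m$ is odd, and some $x\in S_A$ has $q(x)$ odd. Adding twice a sufficiently ample class, we may assume that $x$ is ample. The primitive class on its ray has type $(1,d)$ with $d$ odd.

Suppose now that $T_A\subset I_6$. If $\ell\equiv3\pmod4$, the space $I_6/\ell I_6$ has Witt index two, so $\ell\nmid m$. Hence every prime factor of $m$ is $1$ modulo $4$. This finishes the proof if $S_A$ has rank one.

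\smallskip
\noindent\textit{Claim:} Some $x\in S_A$ satisfies $q(x)\equiv1\pmod4$.

\noindent\textit{Proof of the claim:} Let $\eta_1,\eta_2$ be the standard basis of $\langle-1\rangle^2$. The vector $\eta_1+\eta_2$ is characteristic, so its products with the even lattice $T_A$ are even. As $T_A$ is primitive and $I_6$ is unimodular, some vector $\nu\equiv\eta_1+\eta_2$ modulo $2I_6$ is orthogonal to $T_A$. Write $\nu=\nu_0+a\eta_1+b\eta_2$, with $\nu_0\in2U^2$ and $a,b$ odd. Then $\nu^2=-2k$ with $k\equiv1\pmod4$.

We now work over $\Z_2$. The vectors $y+a^{-1}(y\cdot\nu_0)\eta_1$, for $y\in U^2$, form an even unimodular sublattice of $\nu^\perp$. It has the same quadratic form modulo $2$ as $U^2$, so it is isometric to $U^2$. Comparing determinants gives $\nu^\perp\simeq U^2\oplus\langle-2k\rangle$. This is the orthogonal complement in $U^3$ of a vector of square $2k$. By Witt's theorem over local rings \cite[\S4]{Kn}, an isometry between primitive sublattices of an even unimodular $\Z_2$-lattice extends to the whole lattice. We apply this to our two embeddings of $T_A\otimes\Z_2$ in $U^3\otimes\Z_2$, and find a vector of square $2k$ in $S_A\otimes\Z_2$. The claim follows.

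\smallskip
Adding four times a sufficiently ample class, we may assume that $q(x)>0$. If $S_A$ has rank at least two, choose $y\in S_A$ independent of $x$ with $q(y)/m$ prime to $q(x)/m$. The binary form $q(sx+4ty)/m$ is primitive and indefinite, and its odd values are $1$ modulo $4$. Such a form represents infinitely many primes, by \cite{We}, or by Dirichlet's theorem if its discriminant is a square. So $q$ takes a value $m\ell$ on $S_A$, with $\ell\equiv1\pmod4$ prime. A class of positive square on $A$ is ample up to sign. Hence $A$ has a polarization of type $(1,d)$ with $d$ dividing $m\ell$.
\end{proof}

\section{Double covers of a Kummer surface}\label{covers}

Let $\tau:X\dashrightarrow Y=\kum(A)$ be an arbitrary K3 double cover. By \cite[Proposition 1.8]{vGS}, we have $M\simeq U(2)^3\oplus E_8(-1)$, and $\tau_*$ maps the invariant lattice $H^2(X,\Z)^\iota$ bijectively onto $U(2)^3\oplus2E_8(-1)=2M^*$, doubling the form. Hence $\tau_*T_X=T_Y\cap2M^*$.

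Consider the two quadratic spaces over $\mathbb F_2$
$$V=(M/2M^*,\ x^2/2),\qquad V'=(2M^*/2M,\ x^2/4).$$
They are the reductions of $E_8$ and $U^3$, so they are sums of four and of three hyperbolic planes. A vector is \emph{singular} if the quadratic form vanishes on it. The transcendental lattice defines the subspaces
$$\cK=T_Y/\tau_*T_X\subset V,\qquad\cK'=\tau_*T_X/2T_Y\subset V'.$$
The space $\cK$ has dimension $\alpha$, and it is totally singular because $T_Y=T_A(2)$. So $\cK^\perp/\cK$ is a sum of $4-\alpha$ hyperbolic planes. The space $\cK'$ is the space $T_X/2T_A$ of Theorem \ref{all}.

\begin{lemma}\label{image}
The image of $P$ in $V$ is $\cK^\perp$, and the image of $P\cap2M^*$ in $V'$ is $\cK'^\perp$.
\end{lemma}

\begin{proof}
Both inclusions hold because $P$ is orthogonal to $T_Y$. The dimensions of the two images add up to $\operatorname{rank}P=14-\operatorname{rank}T_Y$, and so do those of $\cK^\perp$ and $\cK'^\perp$.
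\end{proof}

\begin{lemma}\label{rep}
Let $P'\subset M$ be a primitive, nondegenerate and indefinite sublattice of rank at least eight. Let $x\in P'$ satisfy $q(x)\equiv\epsilon\pmod8$, where $\epsilon=\pm1$. Then $q$ takes the value $\epsilon$ on $x+2P'$.
\end{lemma}

\begin{proof}
Over $\Z_2$, a unit multiple of $x$ represents $\epsilon$. For an odd prime $\ell$, the space $M/\ell M$ is nondegenerate of dimension $14$, so the radical of $P'/\ell P'$ has dimension at most six. Thus $P'/\ell P'$ contains a nondegenerate plane, and $P'$ represents $\epsilon$ over $\Z_\ell$ by Hensel's lemma. An indefinite form in at least four variables which represents a nonzero integer over every $\Z_\ell$ represents it over $\Z$, and the solution can be taken arbitrarily close to a given $2$-adic one \cite[Chapter 9, Theorem 1.5]{Ca}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
If $\alpha=4$, then $\cK^\perp=\cK$. By Lemma \ref{image}, $q$ is even on $P$, and by Proposition \ref{criterion} the map $\tau$ does not decompose.

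Assume from now on that $\alpha\le3$. By Lemma \ref{image} there are $x,y\in P$ with $q(x)$ and $x\cdot y$ odd. The numbers $q(x+2ty)$, $t\in\Z$, cover all the odd residues modulo $8$. Since $P$ is hyperbolic of rank at least nine, Lemma \ref{rep} shows that $P$ contains a class of square $2$ and also a root $r$. The image of $r$ in $\cK^\perp$ is not in the radical $\cK$, so $r\cdot P=\Z$.

\smallskip
We first prove (2). The condition on $\cK'$ says that $\cK'^\perp$ contains a nonzero singular vector. Indeed, $\cK'^\perp$ has no such vector exactly when it lies in an anisotropic plane of $V'$, and the orthogonal complements of these planes are the nondegenerate subspaces of dimension four and Witt index one. The condition is therefore necessary, by Proposition \ref{pair}.

Conversely, choose $z\in P\cap2M^*$ whose image $\bar z\in\cK'^\perp$ is nonzero and singular. If $\alpha=3$, we also require that $\bar z\notin\cK'$. This is possible, because $\cK'$ is then contained in a plane $\cK''$, and $\cK''^\perp\setminus\cK''$ always contains a singular vector. To see this, there are three cases. If $\cK''$ is nondegenerate, then $\cK''^\perp$ is a complementary space of dimension four. If $\cK''$ is totally singular, then $\cK''^\perp/\cK''$ is a hyperbolic plane. Otherwise $\cK''\subset\cK''^\perp$ contains a nonsingular vector, which can be used to correct any vector of $\cK''^\perp\setminus\cK''$.

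The number $z\cdot r$ is even. After adding an element of $2P$ to $z$, we may assume that $z\cdot r=2$. Let $P'$ be the orthogonal complement of $r$ in $P$. The class $x=r+z$ lies in $P'$ and $q(x)=1+q(z)\equiv1\pmod4$. For $y\in P'$ we have
$$q(x+2y)=q(x)+4\big(\tfrac12z\cdot y+q(y)\big).$$

\noindent\textit{Claim:} The number $\frac12z\cdot y+q(y)$ is odd for some $y\in P'$.

\noindent\textit{Proof of the claim:} If $\alpha\le2$, the bilinear form has rank at least four on $P/2P$, so it is nonzero on the hyperplane $P'/2P'$. Then $q$ is not additive modulo $2$ on $P'$, whereas $\frac12z\cdot y$ is. If $\alpha=3$, then $\bar z$ is not orthogonal to $\cK'^\perp$, so $\frac12z\cdot y$ is odd for some $y\in P\cap2M^*$. Adding an element of $2P$, we may assume that $y\in P'$. As $q(y)$ is even, the claim follows.

\smallskip
Thus $x+2P'$ contains a class on which $q$ is $1$ modulo $8$. By Lemma \ref{rep}, it contains a class $h$ of square $2$. The class $e=h-r$ satisfies $e^2=0$, $e\cdot h=2$ and $e\equiv z$ modulo $2P$. So $(h,e)$ is admissible, and (2) is proved.

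\smallskip
We turn to (1). We have just seen that $\tau$ decomposes if $\alpha=3$, so let $\alpha\le2$. Take a class of square $2$ in $P$. If it is not unigonal, we are done by Proposition \ref{criterion}. If it is, Lemma \ref{uni}\,(2) gives $P=U\oplus W$, with $W$ negative definite of rank $n\ge7$. Let $f_1,f_2$ be the standard basis of $U$.

The bilinear form on $W/2W$ has rank $6-2\alpha$, which lies between $2$ and $6$. So $W/2W$ contains a nonsingular vector, and this vector lies in a subspace of dimension $n-3$ on which the bilinear form vanishes. This subspace has $2^{n-4}>n$ nonsingular vectors. Roots of $W$ representing distinct ones would be pairwise orthogonal. Hence there is $w\in W$ such that $q(w)$ is odd and $w+2W$ contains no root. Put
$$h=\tfrac12\big(1-q(w)\big)f_1+2f_2+w.$$
Then $h^2=2$ and $h\cdot f_1=2$. If $h$ were unigonal, Lemma \ref{uni} would give $f\in P$ and $f\cdot f_1=1$. The root $h-2f$ would be orthogonal to $f_1$, and its component in $W$ would be a root in $w+2W$. So $h$ is not unigonal and $\tau$ decomposes.
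\end{proof}

\begin{example}
Let $A$ be a generic jacobian. By \cite[\S3]{M1}, the K3 surfaces which doubly cover $\kum(A)$ correspond to the $373$ nonzero subspaces $T_X/2T_A$ of $(\mathbb F_2^5,\ x_1x_2+x_3x_4+x_5^2)$. The $31$ subspaces of dimension one have $\alpha=4$, and these covers do not decompose. The other $342$ do. Among them, the conic must be smooth for seven: the whole space, which is the Shioda--Inose cover, and the six nondegenerate hyperplanes of Witt index one. For the remaining $335$ it can be a pair of lines.
\end{example}

\section{Generic Kummer surface and elliptic fibration}

In this section $A$ has Picard number one and $\tau$ is induced by an isogeny $B\to A$.

\begin{proof}[Proof of Theorem \ref{generic}\,(1)]
Since $T_X=T_B(2)$, the space $\cK'$ is totally singular. Its dimension $5-\alpha$ is thus at most three. As $\tau$ decomposes, $\alpha$ is $2$ or $3$.

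\smallskip
\noindent\textit{Claim:} There is an admissible pair $(h,e)$ such that no $y\in P\cap2M^*$ satisfies $y^2=-4$ and $y\cdot h=0$.

\noindent\textit{Proof of the claim:} Such a class $y$ is nonsingular in $\cK'^\perp$. If $\alpha=2$, then $\cK'^\perp=\cK'$, and any admissible pair will do. Let $\alpha=3$. The proof of Theorem \ref{all} gives an admissible pair in which the image of $e$ is not in $\cK'$. We keep this $e$.

Suppose that $(h,e)$ is admissible and that $y$ exists. In the hyperbolic plane $\cK'^\perp/\cK'$, the nonsingular vector has product $1$ with both nonzero singular vectors. Hence $y\cdot e\equiv2\pmod4$. The root $r=h-e$ and the class $y$ lie in the negative definite lattice $h^\perp$, so $|y\cdot e|=|y\cdot r|\le\sqrt8$. Changing the sign of $y$ if necessary, we get $y\cdot e=2$. Then $y-r$ is a root of $P$ orthogonal to $e$, with the same image as $h$ in $V$.

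The nonsingular vectors of $\cK^\perp$ form one coset of $\cK$. There are eight of them and they are pairwise orthogonal. So roots of $e^\perp\cap P$ with distinct images in $V$ give pairwise orthogonal roots of $(e^\perp\cap P)/\Z e$, which is negative definite of rank seven. One of the eight vectors is therefore not the image of such a root.

Lift this vector to $x\in P$. The product $x\cdot e$ is even. Since the image of $e$ is not in $\cK'$, we can add an element of $P\cap2M^*$ to get $x\cdot e\equiv2\pmod4$. We then add a multiple of $2h$ to get $x\cdot e=2$, and a multiple of $e$ to get $q(x)=1$. The image of $x$ in $V$ has not changed, so the pair $(x,e)$ proves the claim.

\smallskip
The isometry of Lemma \ref{weyl} preserves the property in the claim. So we take $h$ nef and apply Proposition \ref{pair}. If a contracted curve $\Gamma$ outside $\Delta$ met $\Delta$, the class $y$ of \eqref{proj} would be orthogonal to $h$. It would have negative square, hence square $-4$, which is excluded. So the $\Delta_i$ lie over eight distinct ordinary double points of $\cS$. The multiplicity of $C$ at such a point is the multiplicity of $\Delta_i$ in $\phi^*C$, which is odd. Thus the eight points belong to $C\cap Q$, and the intersections are transversal by B\'ezout's theorem.
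\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}\,(2) and (3)]
The case $d=1$ is \cite[\S5]{M2}, so let $d>1$. We use the decomposition and the notation of the proof of Proposition \ref{suff}. Now $T_Y=\Theta$, so the orthogonal complement $\Omega$ of $g(\Pi)$ in $S_Y$ is isometric to the orthogonal complement of $\xi$ in $\langle\delta_1,\delta_2,\delta_3\rangle$ if $c\ne0$, and in $\langle\delta_1,\delta_2\rangle$ if $c=0$. In both cases $\xi$ has no zero coordinate, so $\Omega$ has no root. If $c=0$, then $\Omega\simeq\langle-4d\rangle$.

Three concurrent lines in $\cS$ would give a summand $D_4$ of $\Sigma$. Each $\varepsilon_{ij}$ lies in this summand or is orthogonal to it. Every set of orthogonal roots of $D_4$ extends to a set of four, and half the sum of these four is a root. So the summand would contain either a root of $\Omega$, or a root in the rational span of the $\varepsilon_{ij}$ other than the $\pm\varepsilon_{ij}$. Neither exists. This proves (2) and the first assertion of (3).

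Let $c=0$ and $o=l_1\cap l_2$. Suppose that a line through $o$ contains two double points of $Q$. It is not a component of $\cS$, and it meets $\cS$ only at three double points. Its pullback therefore consists of three exceptional curves and of two smooth rational curves $\Gamma_1,\Gamma_2$ exchanged by the covering involution of $\phi$. We have $(\Gamma_1+\Gamma_2)^2=2-6=-4$, and so $(\Gamma_1-\Gamma_2)^2=-4$. The involution fixes $h$ and the fifteen contracted classes, so $\Gamma_1-\Gamma_2\in\Omega\simeq\langle-4d\rangle$. This contradicts $d>1$.

Exactly six lines through $o$ thus pass through a double point of $Q$, and each of them meets $Q$ in two further simple points. The other lines through $o$, including $l_1$ and $l_2$, meet $Q$ in four distinct points. On the blowup of $T$ at the two points over $o$, the pencil defines an elliptic fibration whose singular fibers are six fibers of type $I_2$. The surface $\kum(B)$ is its double cover branched along the smooth fibers over $l_1$ and $l_2$. The inherited fibration therefore has exactly twelve singular fibers, all of type $I_2$.
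\end{proof}

\end{document}
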